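\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\re}{\operatorname{Re}}
\newcommand*{\ind}[1]{\mathbf{1}_{\{#1\}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\title{The operator norm of random Toeplitz matrices:\\ a criterion for the strong law and the exact rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We characterize the i.i.d. sequences for which the norm of the associated symmetric Toeplitz matrix, divided by its expectation, tends to one almost surely. We then find the exact rate of this convergence. It is given by a law of the iterated logarithm, for which we obtain necessary and sufficient moment conditions when the normalization is that of Sen and Vir\'ag. We also prove an integral test for the upper envelope and determine the lower envelope.
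\end{abstract}

\section{Introduction}

Let $X,X_0,X_1,\ldots$ be i.i.d. real random variables. They generate the nested sequence of symmetric Toeplitz matrices
\[
T_n=[X_{|i-j|}]_{1\le i,j\le n},\qquad n=1,2,\ldots
\]

The limiting spectral distribution of $n^{-1/2}T_n$ was found by Bryc, Dembo and Jiang \cite{BDJ} and by Hammond and Miller \cite{HM}. The operator norm was studied by Bose and Sen \cite{BS} for entries with positive mean, and by Meckes \cite{M}, who showed that its order is $\sqrt{n\log n}$ for centered subgaussian entries. Adamczak \cite{A} proved that if $\E X=0$ and $0<\E X^2<\infty$, then
\begin{equation}\label{lln}
\lim_{n\to\infty}\frac{\|T_n\|}{\E\|T_n\|}=1\quad{\rm a.s.}
\end{equation}
For centered entries of variance one with a finite moment of order greater than two, Sen and Vir\'ag \cite{SV} showed that $\|T_n\|/\sqrt{2n\log n}$ converges in mean to $\kappa=0.8288\ldots$, the squared $2\to4$ norm of the sine kernel, and they asked about the next term. Onatski \cite{O} extended their limit theorem to rectangular matrices.

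\paragraph{}
We improve (\ref{lln}) in two directions. Write $Lx=\log(x\vee e)$ and $m(y)=\E\min(|X|,X^2/y)$. The first result is that for centered nonzero $X$ the convergence (\ref{lln}) holds if and only if
\begin{equation}\label{crit}
\E\,\frac{|X|}{m(|X|/L|X|)}<\infty .
\end{equation}
This allows many laws with infinite variance. If (\ref{crit}) fails, or if $\E|X|=\infty$, no deterministic normalization gives a strong law (Theorem \ref{thm_lln}, Section \ref{sec_lln}).

The second result is the exact rate. Let $\E X=0$ and $\E X^2=1$. We show that
\begin{equation}\label{lil}
\limsup_{n\to\infty}\frac{Ln}{LLn}\Big(\frac{\|T_n\|}{a_n}-1\Big)=\frac34,\qquad
\liminf_{n\to\infty}\frac{Ln}{LLn}\Big(\frac{\|T_n\|}{a_n}-1\Big)=0\quad{\rm a.s.}
\end{equation}
holds with $a_n=\kappa\sqrt{2n\log n}$ if and only if
\begin{equation}\label{M1}
\E\frac{X^2L|X|}{(LL|X|)^2}<\infty
\end{equation}
and
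\begin{equation}\label{M2}
\tau(x):=\E X^2\ind{|X|>x}=o(LLx/Lx)\quad\text{as }x\to\infty .
\end{equation}
Under these conditions (\ref{lil}) also holds with $a_n=\E\|T_n\|$, and (\ref{M1}) is necessary for every choice of $a_n$ (Theorem \ref{thm_lil}, Section \ref{sec_rate}). If $\E X^2L|X|<\infty$, we refine the upper limit to an integral test and prove that
\begin{equation}\label{lower}
\liminf_{n\to\infty}\frac{Ln}{LLLn}\Big(\frac{\|T_n\|}{\E\|T_n\|}-1\Big)=-\frac12\quad{\rm a.s.}
\end{equation}
This is Theorem \ref{thm_test}.

\paragraph{}
For Wigner matrices the counterpart of (\ref{lil}) is the law of fractional logarithm, see \cite{PZ,BBBK,BCEHK}. For maxima of trigonometric polynomials with random signs, a relative error of order $LLn/Ln$ goes back to Hal\'asz \cite{H}.

The strong law is proved by truncation and concentration, as in \cite{A}, with a normalization modelled on the function $K$ of Klass \cite{K}. For the rate we take from \cite{SV} the insight that the norm is produced by a short interval of frequencies and is governed by an extremal problem of Garsia, Rodemich and Rumsey \cite{GRR}. To get tail bounds that are sharp up to constant factors, we prove a stability estimate for this problem and combine it with Cram\'er's change of measure and the Klein--Rio inequality.

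\paragraph{}
Section \ref{sec_tools} collects the auxiliary inequalities. In Section \ref{sec_T} we estimate the expectation and the tails of $\|T_n\|$ and then turn to the almost sure behaviour.

The letters $c,C$ denote positive constants whose values may differ between occurrences, and $\asymp$ means comparability up to such constants. We write $\e(x)=e^{2\pi ix}$, and $|v|$ for the Euclidean norm of a vector. The total variation of a function $f$ over the whole line is $\V(f)$.

\section{Auxiliary inequalities\label{sec_tools}}

\subsection{Concentration and comparison}

We need the following case of the Klein--Rio inequality. The constant $2$ in front of $\sigma^2$ will be essential.

\begin{theorem}[\cite{KR}]\label{KR}
Let $Y_1,\ldots,Y_n$ be independent and centered. Let $\mathcal W\subset\R^n$ be such that $|w_kY_k|\le M$ and $\sum_kw_k^2\E Y_k^2\le\sigma^2$ for all $w\in\mathcal W$. Then $\Phi=\sup_{w\in\mathcal W}\langle w,Y\rangle$ satisfies, for $x>0$,
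\[
\p(\Phi\ge\E\Phi+x)\le\exp\Big[-\frac{x^2}{2\sigma^2+4M\E\Phi+3Mx}\Big].
\]
\end{theorem}

We also use the Gaussian inequalities of Slepian and Anderson, and Royen's theorem \cite{R}: $\mu(A\cap B)\ge\mu(A)\mu(B)$ for a centered Gaussian measure $\mu$ and closed symmetric convex sets $A,B$. The second moment method enters through the bound $\p(\bigcup_{i\le n}A_i)\ge(\sum_{i\le n}\p(A_i))^2/\sum_{i,j\le n}\p(A_i\cap A_j)$. When $\sum\p(A_i)=\infty$, the upper limit of this quotient is a lower bound for $\p(A_i\text{ i.o.})$, by the Kochen--Stone lemma.

\begin{lemma}\label{fourth}
(a) Let $Y,Y_1,\ldots,Y_n$ be i.i.d. with $|Y|\le1$. Let $F=F(Y_1,\ldots,Y_n)$, where $|F(x)-F(y)|\le2\sum|x_k-y_k|$. Then for every $s\ge0$,
\[
\E|F-\E F|^4\le C(n\E Y^2\ind{|Y|\le s})^2+C(1+n\E|Y|\ind{|Y|>s})\,n\E|Y|^3 .
\]
(b) Let $h_n>0$ and let $h_n/n^{2/5}$ be eventually nondecreasing. The convergence of $\sum_n\p(|X|>Ah_n)$ does not depend on $A>0$, and it implies that $\sum_j2^j\E\min(1,|X/h_{2^j}|^3)<\infty$.
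\end{lemma}

\begin{proof}
(a) The martingale differences of $F$ are bounded by $2|Y_k|+2\E|Y|$. Burkholder's inequality gives the bound $C(n\E Y^2)^2+Cn\E Y^4$. Now apply the Cauchy--Schwarz inequality to $\E Y^2\ind{|Y|>s}$.

(b) The first claim follows from $h_{kn}\ge k^{2/5}h_n$ for large $n$. The same inequality shows that the terms $2^j\min(1,|x/h_{2^j}|^3)$ decrease geometrically once $h_{2^j}\ge|x|$. Their sum is therefore at most $C(1+\#\{n\colon h_n<|x|\})$.
\end{proof}

The next lemma is Lindeberg's replacement argument, used in the manner of \cite{C}.

\begin{lemma}\label{lind}
Let $M_0,\ldots,M_n$ be real symmetric $d\times d$ matrices, and let $\lambda(y)$ be the largest eigenvalue of $M_0+\sum y_kM_k$. Let $Y_k$ be independent centered variables and $G_k$ independent centered Gaussian variables with the same variances. For $s\in\R$ and $\varepsilon>0$,
\[
\p(\lambda(Y)\le s)\le\p(\lambda(G)\le s+\varepsilon)+C\varepsilon^{-3}(Ld)^2\sum_{k=1}^n\|M_k\|^3\E|Y_k|^3,
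\]
and the same holds with $Y$ and $G$ interchanged in the two probabilities.
\end{lemma}

\begin{proof}
Put $\beta=2Ld/\varepsilon$, $\Sigma(y)=\operatorname{tr}\exp(\beta(M_0+\sum y_kM_k))$ and $F=\beta^{-1}\log\Sigma$, so that $\lambda\le F\le\lambda+\varepsilon/2$. Duhamel's formula and H\"older's inequality for traces give $|\partial_k^j\Sigma|\le(\beta\|M_k\|)^j\Sigma$. Let $\chi$ decrease from $1$ to $0$ on $[s+\varepsilon/2,s+\varepsilon]$, with $|\chi^{(j)}|\le C\varepsilon^{-j}$ for $j\le3$. Then $|\partial_k^3\chi(F)|\le C\varepsilon^{-3}(Ld)^2\|M_k\|^3$. Replace the variables one at a time in $\E\chi(F)$, using Taylor's formula and $\E|G_k|^3\le2\E|Y_k|^3$.
\end{proof}

\subsection{Stability in the extremal problem}

Let $\mathcal H$ be the space of complex $L_2$ functions vanishing outside $I=[-1/2,1/2]$. For $f\in\mathcal H$ put $\hat f(\xi)=\int f(x)\e(-\xi x)dx$ and
\[
r_f(x)=\int f(x+y)\overline{f(y)}\,dy=\int|\hat f(\xi)|^2\e(\xi x)\,d\xi,\qquad Q(f)=\int|r_f|^2=\int|\hat f|^4 .
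\]
The constant of Sen and Vir\'ag is given by $\kappa^2=\sup_{\|f\|=1}Q(f)$. It was computed in \cite{GRR}, but we only use the bound $\kappa^2\ge Q(\mathbf 1_I)=2/3$. We call the functions $\e(\alpha+\xi x)f(x)$, $\alpha,\xi\in\R$, the modulations of $f$. They all have the same value of $Q$.

The point of the next proposition is the quadratic lower bound. Its proof follows the scheme of Bianchi and Egnell \cite{BE}, and we include the existence and uniqueness of the maximizer for completeness.

\begin{prop}\label{stab}
There is an even nonnegative unit vector $f_*\in\mathcal H$ with $Q(f_*)=\kappa^2$ and $\V(f_*)<\infty$ such that, for all unit vectors $f\in\mathcal H$,
\[
\kappa^2-Q(f)\ge c\min_{\alpha,\xi}\|\e(\alpha+\xi\,\cdot)f-f_*\|^2 .
\]
\end{prop}

\begin{proof}
\emph{Compactness.} Let $(f_n)$ be a maximizing sequence of unit vectors. As $\|\hat f_n\|_\infty^2\ge Q(f_n)$, after modulating we have $|\hat f_n(0)|\ge1/2$ for large $n$. A subsequence then converges weakly to some $f\ne0$, and $\hat f_n\to\hat f$ pointwise. The Brezis--Lieb lemma gives $\kappa^2\le\kappa^2(\|f\|^4+(1-\|f\|^2)^2)$. Hence $\|f\|=1$, the convergence is strong and $f$ is a maximizer.

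\emph{Shape of maximizers.} A maximizer satisfies the Euler--Lagrange equation
\begin{equation}\label{EL}
\kappa^2f=r_f*f\quad\text{on }I,
\end{equation}
so it is continuous on $I$. Since $|r_f|\le r_{|f|}$, the function $|f|$ is also a maximizer and $|r_f|=r_{|f|}$. By (\ref{EL}) the zero set of $|f|$ is open in $I$, hence empty. The equality $|r_f|=r_{|f|}$ says that $\arg f(x+y)-\arg f(y)$ does not depend on $y$. Thus $f$ is a modulation of $|f|$.

If $f\ge0$, write $\hat f=A+iB$, where $A$ and $iB$ are the transforms of the even and odd parts of $f$. Then
\[
\kappa=\|A^2+B^2\|\le\|A^2\|+\|B^2\|\le\kappa(\|A\|^2+\|B\|^2)=\kappa .
\]
So $B^2$ is a multiple of $A^2$. As $B(0)=0<A(0)$, we get $B=0$, and $f$ is even.

\emph{Uniqueness.} Let $f\ne g$ be nonnegative maximizers with transforms $F,G$, and let $s=\langle f,g\rangle$. We have $F(0)^2=\|F\|_\infty^2\ge2/3$, and likewise for $G$. Moreover $F(0)^2+G(0)^2\le1+s$, the top eigenvalue of the Gram matrix of $f,g$. Hence $s\ge1/3$.

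Put $w=F^2+FG+G^2=\hat k$. On the even functions in $\mathcal H$ consider the positive operator with quadratic form $\int w|\hat h|^2$. Its kernel is $(k(x-y)+k(x+y))/2$, so its trace is
\[
\tfrac12k(0)+\tfrac14w(0)\le1+\tfrac s2+\tfrac38(1+s).
\]
By (\ref{EL}), $\int F^3G=\int FG^3=\kappa^2s$, and then $\int F^2G^2\ge\kappa^2s^2$ by the Cauchy--Schwarz inequality. The Rayleigh quotients of the orthogonal vectors $f-g$ and $f+g$ are therefore $\kappa^2$ and at least $\kappa^2(1+2s)$. Their sum is at least $\frac43(1+s)$ and at most the trace. This forces $s\le1/11$, a contradiction.

Let $f_*$ be the nonnegative maximizer. Since $Q(f)=\|f*f\|^2$, the Riesz rearrangement inequality and uniqueness show that $f_*$ is symmetric decreasing. It is bounded, so $\V(f_*)<\infty$.

\emph{Second variation.} The operator $Sh=\mathbf 1_I\cdot(f_**f_**h)$ on $\mathcal H$ is positive and has trace $1$. By (\ref{EL}) and the identity $x(f*f*f)=3f*f*(xf)$, it has eigenvectors $f_*$ and $xf_*$ with eigenvalues $\kappa^2$ and $\kappa^2/3$. All other eigenvalues are at most $1-\frac43\kappa^2\le\kappa^2/6$.

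Let $f=f_*+h$ be a unit vector that is closest to $f_*$ among its modulations. Write $h=h_1+ih_2$ with $h_1,h_2\in\mathcal H$ and $\hat h_1,\hat h_2$ real. Minimality gives $h_1\perp xf_*$ and $h_2\perp f_*$, while $\|f\|=1$ gives $\langle h_1,f_*\rangle=-\|h\|^2/2$. Hence
\begin{align*}
Q(f)&=\kappa^2+4\kappa^2\langle h_1,f_*\rangle+6\langle Sh_1,h_1\rangle+2\langle Sh_2,h_2\rangle+O(\|h\|^3)\\
&\le\kappa^2-\kappa^2\|h\|^2+O(\|h\|^3).
\end{align*}
This proves the inequality for small $\|h\|$. For the remaining $f$ it follows from the compactness of maximizing sequences.
\end{proof}

We write $r=r_{f_*}=f_**f_*$. This function is even, Lipschitz and supported in $[-1,1]$, and $\V(r')<\infty$.

\section{Random Toeplitz matrices\label{sec_T}}

For a real sequence $y$ let $T_n(y)=[y_{|i-j|}]_{i,j\le n}$. The norm $\|T_n(y)\|$ is nondecreasing in $n$, and
\begin{equation}\label{trivial}
\max_{k<n}|y_k|\le\|T_n(y)\|\le2\sum_{k<n}|y_k| .
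\end{equation}

\subsection{Expectation estimates}

\begin{theorem}[\cite{A}, Theorem 4]\label{EA}
If $Y_0,Y_1,\ldots$ are independent and centered, then $\E\|T_n(Y)\|\le C(Ln\sum_{k<n}\E Y_k^2)^{1/2}$.
\end{theorem}

Let $X$ be integrable and nonzero. The function $m$ is continuous and decreases to $0$, while $ym(y)$ is nondecreasing. We set $m(0)=\E|X|$. Define $\gamma_n$ and $K_n$ by
\[
\gamma_n=K_nLn=n\,m(K_n).
\]
Then $K_n\uparrow\infty$, $\gamma_n/n\downarrow0$, and $\gamma_n^2/(nLn)=K_nm(K_n)$ is nondecreasing. For large $x$ the last $n$ with $\gamma_n<x$ satisfies $\gamma_n\asymp x$ and $Ln\asymp Lx$, so $n\asymp x/m(x/Lx)$. Therefore
\begin{equation}\label{series}
(\ref{crit})\iff\sum_n\p(|X|>\gamma_n)<\infty .
\end{equation}

\begin{lemma}\label{order}
If $X$ is centered and nonzero, then $\E\|T_n\|\asymp\gamma_n$ for large $n$.
\end{lemma}

\begin{proof}
Put $K=K_n$. Split $X$ at the level $K$ and center both parts. Theorem \ref{EA} and (\ref{trivial}) give $\E\|T_n\|\le C\sqrt{nKm(K)Ln}+4nm(K)\le C\gamma_n$.

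For the lower bound consider two variables: $|X|\ind{|X|\le K}$, and $K$ times a Bernoulli variable with mean $\E|X|\ind{|X|>K}/K\le1$. Let $X'$ be the one with the larger second moment, so that $\E X'^2\ge K^2Ln/(2n)$. We have $\E\varphi(X')\le\E\varphi(X)$ for every even convex $\varphi$. After symmetrizing with random signs $\varepsilon_k$, we may thus replace the $X_k$ one at a time by independent copies of $X'$. Test the matrix on the vectors $n^{-1/2}(\e(k\theta))_k$ and use the contraction principle. With $M=\lfloor n/2\rfloor$ and $q=\lfloor n^{1/400}\rfloor$ this gives
\[
2\E\|T_n\|\ge\E\max_{1\le j\le q}\langle\varepsilon,z_j\rangle,\qquad z_j=(X_k'\cos(2\pi kj/M))_{1\le k\le M}.
\]
For $i\ne j$ the variable $|z_i-z_j|^2$ has mean $M\E X'^2\ge K^2Ln/5$ and independent summands in $[0,4K^2]$. By Chernoff's bound it is smaller than $K^2Ln/10$ with probability at most $n^{-1/160}$. So with probability tending to one all the distances are at least $a=K\sqrt{Ln/10}$. The Sudakov minoration for Bernoulli processes \cite{T} states that $q$ vectors with mutual distances at least $a$ and coordinates bounded by $K$ satisfy $\E_\varepsilon\max_j\langle\varepsilon,z_j\rangle\ge c\min(a\sqrt{\log q},a^2/K)$. This is at least $c\gamma_n$.
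\end{proof}

\subsection{Tail estimates\label{sec_tail}}

In this section all sequences have $y_0=0$, and $N$ is a sufficiently large integer. We put
\[
u_n=\sqrt{2\log n},\qquad u=u_N,\qquad U_n(y)=\frac{\|T_n(y)\|}{\kappa\sqrt n}.
\]
For $\nu>0$, $\theta\in\R/\Z$ and $f\in\mathcal H$ define
\[
Z_y(\nu,\theta,f)=\frac1{\kappa\sqrt\nu}\sum_{k\in\Z}y_{|k|}r_f(k/\nu)\e(k\theta)=\langle v(\nu,\theta,f),y\rangle,
\]
where $v_k=2\kappa^{-1}\nu^{-1/2}\re[r_f(k/\nu)\e(k\theta)]$ for $k\ge1$. Modulating $f$ amounts to shifting $\theta$. Let $\mathcal F$ be the class of unit vectors $f\in\mathcal H$ with
\[
\V(f)\le C_1u^{10},\qquad Q(f)/\kappa^2\le1-c_1\|f-f_*\|^2,
\]
where the absolute constants $C_1$ and $c_1$ are sufficiently large and small, respectively. Part (b) of the next lemma is a version of the IMS localization formula. It plays the role of the block decomposition in \cite{SV}.

\begin{lemma}\label{loc}
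(a) $\kappa\sqrt\nu\,|Z_y(\nu,\theta,f)|\le\|T_{\lceil\nu\rceil}(y)\|\,\|f\|^2$.

(b) If $N\le n\le2N$ and $\nu=(1+u^{-2})n$, then
\[
U_n(y)\le\sqrt{\nu/n}\sup_{\theta,\,f\in\mathcal F}|Z_y(\nu,\theta,f)|+Cu^{-16}U_{3N}(y).
\]

(c) For each $\theta_0$ there is a function $R(y)\ge0$ such that
\[
|Z_y(\nu,\theta,g)|\le C\sqrt u\,\|g\|^2+R(y)
\]
whenever $N\le\nu\le3N$, $|\theta-\theta_0|\le u^{12}/N$ and $\V(g)\le2C_1u^{10}$. Moreover $\E R(Y)\le Cu^{-6}$ for all independent centered $Y_k$ with $\E Y_k^2\le2$ and $|Y_k|\le\sqrt N$.
\end{lemma}

\begin{proof}
(a) For $g(x)=\nu^{-1/2}f(x/\nu)\e(\theta x)$ we have
\[
\kappa\sqrt\nu Z_y=\int_0^1\sum_{j,l}y_{|j-l|}\,g(s+j)\overline{g(s+l)}\,ds .
\]
For almost every $s$ the sequence $(g(s+j))_j$ is supported on $\lceil\nu\rceil$ consecutive integers, which gives the bound. Taking for $f$ the step function built from an eigenvector, we also see that $U_n(y)=|Z_y(n,0,f)|$ for some unit vector $f$.

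(b) Take this $f$ and a smooth $\varphi$ supported in $u^{-2}I$ with $\|\varphi\|=1$ and $\|\varphi'\|\le Cu^2$. Put $f_\xi=(\e(-\xi\,\cdot)f)*\varphi$ and $g_\xi(x)=\sqrt{\nu/n}f_\xi(\nu x/n)$, so that $g_\xi\in\mathcal H$. Since $\hat f_\xi(\zeta)=\hat f(\zeta+\xi)\hat\varphi(\zeta)$, we have
\[
\int\|g_\xi\|^2d\xi=1,\qquad\int\|g_\xi'\|^2d\xi\le Cu^4,\qquad r_f(x)=\int\e(\xi x)r_{f_\xi}(x)d\xi .
\]
The last identity gives $Z_y(n,0,f)=\sqrt{\nu/n}\int Z_y(\nu,\xi/n,g_\xi)d\xi$. By (a), the $\xi$ with $\|g_\xi'\|>u^{10}\|g_\xi\|$ contribute at most $Cu^{-16}U_{3N}(y)$. For the other $\xi$, the function $g_\xi$ is a multiple of a unit vector $g$ with $\V(g)\le u^{10}$.

It remains to find a modulation of $g$ in $\mathcal F$. If the optimal frequency in Proposition \ref{stab} is at most $Cu^{10}$ in absolute value, take the optimal modulation. Otherwise integration by parts gives $|\langle\e(\xi\,\cdot)g,f_*\rangle|\le1/2$ at that frequency. The minimum in Proposition \ref{stab} is then at least $1\ge\|g-f_*\|^2/4$, and $g$ itself lies in $\mathcal F$.

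(c) Let $p(\theta)=N^{-1/2}\sum_{|k|\le3N}y_{|k|}\e(k\theta)$. Then
\[
Z_y(\nu,\theta,g)=\kappa^{-1}\sqrt{N/\nu}\int|\hat g(\xi)|^2p(\theta+\xi/\nu)d\xi,\qquad|\hat g(\xi)|^2\le\frac{Cu^{20}}{1+\xi^2}.
\]
Substituting $\theta+\xi/\nu=\theta_0+\zeta/N$, we see that one can take
\[
R(y)=Cu^{44}\int\big(|p|\ind{|p|>\sqrt u}\big)(\theta_0+\zeta/N)\frac{d\zeta}{1+\zeta^2}.
\]
For $y=Y$, Rosenthal's inequality bounds each moment of $p(\theta)$ uniformly in $N$ and $\theta$. Hence $\E R(Y)\le Cu^{-6}$.
\end{proof}

\begin{prop}\label{up}
There are absolute constants $\eta,C>0$ such that the following holds for $u/2\le t\le2u$.

(a) Let $Y_1,Y_2,\ldots$ be i.i.d. with mean $0$, variance $1$ and $|Y_k|\le\eta\sqrt N/u$. Put $\beta=u^3\E|Y_1|^3/\sqrt N$. For $N\le N'\le2N$,
\[
\p\Big(\max_{N\le n\le N'}U_n(Y)>t\Big)\le C\big(N+u(N'-N)\big)e^{-t^2/2+C\beta}+Cu^{-6}.
\]

(b) A standard Gaussian sequence $G$ satisfies $\p(U_N(G)\le t)\ge\frac12\exp(-CNe^{-t^2/2})$.
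\end{prop}

\begin{proof}
Let $\Theta$ be the set of $\theta$ within $u^{12}/N$ of $0$ or $1/2$. Divide $(1+u^{-2})[N,N']\times\Theta^c$ into at most $Cu(N+u(N'-N))$ rectangles, called cells, with sides at most $N/u$ and $1/(Nu)$. By Lemma \ref{loc}(b), the event in (a) is covered by the events
\begin{equation}\label{cover}
\{U_{3N}>u^8\},\qquad\Big\{\sup_{\nu,\,\theta\in\Theta,\,f\in\mathcal F}|Z|>t-\tfrac3u\Big\},\qquad\Big\{\sup_{{\rm cell}\times\mathcal F}|Z|>t-\tfrac3u\Big\}.
\end{equation}
The first two have probability at most $Cu^{-6}$, by Theorem \ref{EA} and Lemma \ref{loc}(c). The hypotheses are invariant under $Y\mapsto-Y$. It thus suffices to prove, for each cell and $u/3\le t\le2u$, that
\begin{equation}\label{cell}
\p(E)\le Cu^{-1}e^{-t^2/2+C\beta},\qquad E=\Big\{\sup_{{\rm cell}\times\mathcal F}Z_Y>t\Big\}.
\end{equation}

\emph{Step 1. Geometry of a cell.} For $f\in\mathcal F$ we have $\V(r_f)\le\V(f)\le C_1u^{10}$. If $\theta\notin\Theta$, a Riemann sum estimate and Abel summation give
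\begin{equation}\label{var}
|v(\nu,\theta,f)|^2=\frac2{\kappa^2\nu}\sum_{k\ge1}\Big(|r_f(k/\nu)|^2+\re\,r_f(k/\nu)^2\e(2k\theta)\Big)=\frac{Q(f)}{\kappa^2}+O(u^{-2}).
\end{equation}
Fix a point $(\nu_0,\theta_0)$ of the cell and let $v^0=v(\nu_0,\theta_0,f_*)$. For $(\nu,\theta)$ in the cell and $f=f_*+g\in\mathcal F$, put $w=v(\nu,\theta,f)-v^0$ and $\delta=\|g\|+1/u$. Expanding $r_f$, we can write
\[
w_k=N^{-1/2}\re[\psi(k/N)\e(k\theta_0)]+v_k(\nu,\theta,g),
\]
where $\psi$ has compact support and $\V(\psi)\le C\delta$. Indeed, the two mixed terms in $r_f$ have variation at most $\V(f_*)\|g\|$ each. The change from $(\nu_0,\theta_0)$ to $(\nu,\theta)$ in the term $r$ has variation $O(1/u)$, because $\V(r')<\infty$. Let $W(y)=N^{-1/2}\max_{l\le3N}|\sum_{k\le l}y_k\e(k\theta_0)|$. Abel summation and Lemma \ref{loc}(c) yield
\begin{equation}\label{incr}
\max_k|w_k|\le C\delta/\sqrt N,\qquad|\langle w,y\rangle|\le C\delta W(y)+C\sqrt u\,\delta^2+R(y).
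\end{equation}
In particular $|w|\le C\delta$. By (\ref{var}) and the definition of $\mathcal F$,
\begin{equation}\label{drift}
\langle v^0,w\rangle=\tfrac12(|v|^2-|v^0|^2-|w|^2)\le-\tfrac12|w|^2-c_2\delta^2+Cu^{-2}.
\end{equation}
Set $D^2=|w|^2+c_2\delta^2$. Then $D\asymp\delta$ and $D^2\ge(1+2c_3)|w|^2$ for an absolute constant $c_3>0$.

\emph{Step 2. Change of measure.} Let $S=\langle v^0,Y\rangle$, $\Lambda=\log\E e^{tS}$ and $d\tilde\p=e^{tS-\Lambda}d\p$. The $Y_k$ remain independent under $\tilde\p$. Since $|tv^0_kY_k|\le C\eta$, Taylor's formula for the cumulant generating function shows that their new variances are $1+O(\eta)$ and that
\[
\Lambda=t^2/2+O(1+\beta),\qquad|\tilde\E Y-tv^0|\le C\beta/u .
\]
Put $\tilde Y=Y-\tilde\E Y$. As $\beta\le u^2$, we have $C\delta\beta/u\le c_2t\delta^2/2+C'\beta/u$. Together with (\ref{drift}) this gives
\[
Z_Y\le S+\langle w,\tilde Y\rangle-tD^2/2+C_2(1+\beta)/t .
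\]
For $j\in\Z$ let $J_j=\{j\le t(t-S)-C_2(1+\beta)<j+1\}$. On $J_j$ we have $d\p/d\tilde\p\le Ce^{-t^2/2+C\beta+j}$. So (\ref{cell}) will follow by summation over $j$ from
\begin{equation}\label{slab}
\tilde\p(E\cap J_j)\le Cu^{-1}\min(1,e^{-(1+c_3)j}).
\end{equation}

\emph{Step 3. Proof of (\ref{slab}).} Fix a large integer $q$. Split the indices into sets $I_1,\ldots,I_q$ with $\sum_{k\in I_i}(v_k^0)^2\ge1/(2q)$. Let $\tilde Y^i$ be $\tilde Y$ with the coordinates in $I_i$ replaced by zero. The summands of $S$ are $O(1/u)$, so the Berry--Esseen theorem for the sum over $I_i$ gives
\begin{equation}\label{anti}
\tilde\p(J_j\mid\tilde Y^i)\le C/u,
\end{equation}
with $C$ depending on $q$. This proves (\ref{slab}) for $j$ below any fixed $j_0$.

For $j\ge1$ the event $E\cap J_j$ implies $\Phi(\tilde Y)>1$, where
\[
\Phi(y)=\sup_{{\rm cell}\times\mathcal F}\frac{\langle w,y\rangle}{j/t+tD^2/2}.
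\]
Since $\Phi$ is sublinear and $\sum_i\tilde Y^i=(q-1)\tilde Y$, we then have $\Phi(\tilde Y^i)>1-1/q$ for some $i$. The denominator in $\Phi$ is at least $\sqrt{2j}D$. By (\ref{incr}) and Doob's inequality,
\[
\tilde\E\Phi(\tilde Y^i)\le Cj^{-1/2}\tilde\E W(\tilde Y^i)+Cu^{-1/2}+2u\tilde\E R(\tilde Y^i)\le1/q
\]
for $j\ge j_0$ and large $N$. Theorem \ref{KR} applies with $M=C\eta/j$ and $2\sigma^2=(1+C\eta)/((1+2c_3)j)$. It gives
\[
\tilde\p(\Phi(\tilde Y^i)>1-1/q)\le\exp\Big[-\frac{(1-2/q)^2j}{(1+2c_3)^{-1}+C\eta}\Big]\le e^{-(1+c_3)j}
\]
if $q$ is large and $\eta$ is small. Combining this with (\ref{anti}) and summing over $i$ proves (\ref{slab}), and hence (a).

(b) The complements of the events (\ref{cover}), for $N'=N$, are closed symmetric convex sets. Conditioned on $|G_k|\le N^{1/4}$ for all $k\le3N$, the vector $G$ has the law of $sY$, where $s\le1$ and $Y$ is as in (a) with $\beta\le1$. Hence the bounds for the events (\ref{cover}) hold for $G$, each with an additional error $e^{-N^{1/3}}$. Their probabilities $p_i$ are below $1/2$, and Royen's theorem gives $\p(U_N(G)\le t)\ge\prod(1-p_i)\ge\exp(-2\sum p_i)$.
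\end{proof}

For the opposite estimate we only assume that $\E X=0$ and $\E X^2=1$, and we condition on the large entries. Let $b_N=\sqrt N/u^{13}$. Call an index $k$ \emph{frozen} if $k\le N/u^6$ or $|X_k|>b_N$. Let $\mathcal B$ be the $\sigma$-field generated by the frozen indices and the corresponding $X_k$, and write
\begin{equation}\label{dec}
X_k=Y_k+B_k,\qquad B_k=\E(X_k\mid\mathcal B).
\end{equation}
Given $\mathcal B$, the $Y_k$ are independent, centered and bounded by $2b_N$. They vanish at frozen indices. Elsewhere they have variance $\sigma_N^2=\operatorname{Var}(X\mid|X|\le b_N)$, and
\begin{equation}\label{sigma}
1-2\tau(b_N)\le\sigma_N\le1 .
\end{equation}
We write $U_n$ for $U_n(0,X_1,X_2,\ldots)$.

\begin{prop}\label{low}
Let $\mathcal N$ be a set of integers in $[N,Nu^{10}]$ whose consecutive ratios are at least $1+1/u$, and let $|t_n-u|\le1$ for $n\in\mathcal N$. Then
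\[
\p\big(U_n\le\sigma_Nt_n\text{ for all }n\in\mathcal N\,\big|\,X_k,\,k\le N/u^6\big)\le\exp\Big(-c\sum_{n\in\mathcal N}ne^{-t_n^2/2}\Big)+Cu^{-6}.
\]
\end{prop}

\begin{proof}
Consider the points $x=(n,\theta)$ with $n\in\mathcal N$ and $\theta\in[1/8,3/8]\cap(nu)^{-1}\Z$. Put $v_x=v(n,\theta,f_*)$ and $t_x=t_n$, and give $x$ the weight $p_x=u^{-1}e^{-t_x^2/2}$. The total weight is of order $\sum_nne^{-t_n^2/2}$.

\emph{Step 1. Correlations.} For two points with $n\le n'$ put $\alpha=n/n'$ and $\omega=n(\theta-\theta')$. As in (\ref{var}), we have $|\langle v_x,v_{x'}\rangle|\le C/|\omega|$ and
\[
\langle v_x,v_{x'}\rangle=1-\frac1{2\kappa^2}\big\|r-\sqrt\alpha\,r(\alpha\,\cdot)\e(\omega\,\cdot)\big\|^2+O\Big(\frac{1+|\omega|}N\Big).
\]
The norm on the right vanishes only at $(\alpha,\omega)=(1,0)$ and stays away from zero as $\alpha\to0$. At $(1,0)$ the partial derivatives of $\sqrt\alpha\,r(\alpha s)\e(\omega s)$ in $L_2$ are $r(s)/2+sr'(s)$ and $2\pi isr(s)$, which are linearly independent over $\R$. Thus $|v_x|=1+O(1/N)$, and the correlations $\rho_{xx'}=\langle v_x,v_{x'}\rangle/(|v_x||v_{x'}|)$ satisfy
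\begin{equation}\label{corr}
1-\rho_{xx'}\ge c\min(1,(1-\alpha)^2+\omega^2),\qquad|\rho_{xx'}|\le C/|\omega| .
\end{equation}
The error term has been absorbed because $(1-\alpha)^2+\omega^2\ge cu^{-2}$ for distinct points.

\emph{Step 2. Passage to Gaussian entries.} The expected number of $k\le Nu^{10}$ with $|X_k|>b_N$ is at most $u^{36}$. Outside an event of conditional probability $O(N^{-1/2})$, at most $2N/u^6$ of the relevant indices are therefore frozen. Condition on such a realization of $\mathcal B$.

Choose a sign $s$ such that the points with $s\langle v_x,B\rangle\ge0$ carry at least half of the weight, and discard the others. For the remaining points $U_n\ge s\langle v_x,Y\rangle$ by Lemma \ref{loc}(a). Apply Lemma \ref{lind} to the variables $Y_k/\sigma_N$, with $\varepsilon=1/u$ and the diagonal matrices $M_0=\operatorname{diag}(-t_x)$, $M_k=\operatorname{diag}(sv_{x,k})$. Here $d\le N^2$ and $\|M_k\|\le C(N\vee k)^{-1/2}$, so the error is at most $Cu^7b_N/\sqrt N=Cu^{-6}$.

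Next insert independent standard Gaussian variables at the frozen indices. Each linear form changes by a Gaussian variable of variance $O(u^{-6})$, and all the changes are below $1/u$ with probability at least $1-N^2e^{-cu^4}$. It remains to bound $\p(\zeta_x\le t_x+3/u\text{ for all }x)$, where the $\zeta_x$ are jointly Gaussian, standard, and have correlations $\rho_{xx'}$.

\emph{Step 3. The Gaussian estimate.} Divide $[1/8,3/8]$ into windows of length $u^6/N$. Keep either the even or the odd windows, whichever carry more weight. By (\ref{corr}), correlations between different windows are at most $\rho=Cu^{-6}$. Let $\zeta'$ have the law of $\zeta$ in each window and be independent across windows, and let $g$ be an independent standard Gaussian variable. Slepian's inequality allows us to replace $\zeta_x$ by $\sqrt{1-\rho}\,\zeta'_x+\sqrt\rho\,g$. With $A_x=\{\zeta_x>t_x+4/u\}$, our probability is thus at most
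\[
\p(g<-u)+\prod_{\text{windows }J}\Big(1-\p\Big(\bigcup_{x\in J}A_x\Big)\Big).
\]
We have $\p(A_x)\asymp p_x$. The Gaussian tail bound for $\zeta_x+\zeta_{x'}$ gives
\[
\p(A_x\cap A_{x'})\le\frac Cu\exp\Big[-\frac{(t_x+t_{x'})^2}{4(1+\rho_{xx'})}\Big]\le C(p_x+p_{x'})e^{-cu^2(1-\rho_{xx'})}.
\]
A window contains at most $u^{19}$ points. By (\ref{corr}) and the spacing of the points, $\sum_{x'\in J}e^{-cu^2(1-\rho_{xx'})}\le C$. The second moment method now yields $\p(\bigcup_{x\in J}A_x)\ge c\sum_{x\in J}p_x$, and the proposition follows.
\end{proof}

\subsection{Almost sure behaviour}

\subsubsection{The law of large numbers\label{sec_lln}}

\begin{theorem}\label{thm_lln}
Let $X$ be any real random variable that is not almost surely zero. The following are equivalent.
\begin{itemize}
\item[(i)] $\|T_n\|/a_n\to1$ a.s. for some positive numbers $a_n$.
\item[(ii)] $\E|X|<\infty$ and $\|T_n\|/\E\|T_n\|\to1$ a.s.
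\item[(iii)] $\E|X|<\infty$, and either $\E X\ne0$ or (\ref{crit}) holds.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). Assume (i). By (\ref{trivial}) and the Borel--Cantelli lemma, $\sum\p(|X|>2a_n)<\infty$. To show that $X$ is integrable we use an argument of Chow and Robbins \cite{CR}. If $\E|X|=\infty$, then $a_n/n$ is unbounded, so $\alpha_n=2n\max_{k\le n}a_k/k$ equals $2a_n$ infinitely often. Feller's theorem \cite{F} states that if $\E|X|=\infty$, $\alpha_n/n$ is nondecreasing and $\sum\p(|X|>\alpha_n)<\infty$, then $\sum_{k<n}|X_k|=o(\alpha_n)$ a.s. By (\ref{trivial}) this contradicts (i). So $\E|X|<\infty$. If $\E X=0$, then $a_n\le C\E\|T_n\|\le C\gamma_n$ by Markov's inequality and Lemma \ref{order}. Now (\ref{crit}) follows from Lemma \ref{fourth}(b) and (\ref{series}).

Assume (iii) with $\E X=0$, and put $s_n=\E\|T_n\|\asymp\gamma_n$. For large $n$ and $x>\gamma_n$ we have $m(x/Lx)\le m(K_n)=\gamma_n/n$. Hence (\ref{crit}) gives $n\E|X|\ind{|X|>\gamma_n}=o(\gamma_n)$, and truncating the entries at $\gamma_n$ changes $s_n$ by $o(s_n)$. Apply Lemma \ref{fourth}(a) to $Y=X\ind{|X|\le\gamma_n}/\gamma_n$ with $s=1/Ln$. By the definition of $\gamma_n$, we have $n\E Y^2\ind{|Y|\le s}\le1/Ln$ and $n\E|Y|\ind{|Y|>s}\le1$. Thus for $\varepsilon>0$ and large $n$,
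\[
\p\big(\big|\|T_n\|-s_n\big|>\varepsilon s_n\big)\le C_\varepsilon\big((Ln)^{-2}+n\E\min(1,|X/\gamma_n|^3)\big).
\]
By Lemma \ref{fourth}(b), the maxima of the right hand side over the dyadic blocks are summable.

Fix $\lambda>1$ and consider the intervals $\{n\colon\lambda^l<s_n\le\lambda^{l+1}\}$. As $s_{2n}\le Cs_n$, each dyadic block meets a bounded number of them. So $\|T_n\|/s_n\to1$ a.s. along their endpoints. By monotonicity all limit points of $\|T_n\|/s_n$ lie in $[1/\lambda,\lambda]$, and (ii) follows.

Finally let $\E X\ne0$. Write $X-\E X=Y+Y'$ with $Y$ bounded and centered and $\E|Y'|\le\varepsilon$. The case just proved gives $\|T_n(Y)\|=o(n)$ a.s. and in mean, and (\ref{trivial}) gives $\limsup\|T_n(Y')\|/n\le2\varepsilon$ in both senses. The constant matrix has norm $n|\E X|$. Hence $\|T_n\|/n$ and $\E\|T_n\|/n$ both tend to $|\E X|$.
\end{proof}

\paragraph{Remark}
Since $ym(y)$ is nondecreasing, (\ref{crit}) holds whenever $\E(X^2/L|X|)<\infty$. It also holds if $\p(|X|>x)\asymp x^{-2}(\log x)^b$, however large $b$ is. It fails if $\p(|X|>x)\asymp x^{-\alpha}$ with $1<\alpha<2$.

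\subsubsection{The rate of convergence\label{sec_rate}}

From now on $\E X=0$ and $\E X^2=1$. Deleting the diagonal changes $\|T_n\|$ by at most $|X_0|$, which is negligible in every estimate below, so we work with $U_n$. Put
\[
\xi_n=u_n(U_n-u_n),\qquad\Delta_n=u_n^2\tau(n^{1/3}),\qquad h_n=\sqrt{n/Ln}\,LLn .
\]
Then $U_n/u_n-1=\xi_n/(2\log n)$. Condition (\ref{M1}) means that $\sum\p(|X|>h_n)<\infty$, and (\ref{M2}) means that $\Delta_n=o(LLn)$. If $\E X^2L|X|<\infty$, then $\Delta_n\to0$.

To apply Proposition \ref{up} we truncate at $d_N=\eta\sqrt N/(4u)$. Let $\bar X_k$ be the standardized version of $X_k\ind{|X_k|\le d_N}$, let $\beta_N$ be its parameter $\beta$, and let $H_N=uN^{-1/2}\sum_{k\le2N}|X_k|\ind{|X_k|>d_N}$. By (\ref{trivial}), for $N\le n\le2N$,
\begin{equation}\label{trunc}
U_n\le\sqrt{1-\tau(d_N)}\,U_n(\bar X)+C(H_N+\E H_N)/u .
\end{equation}
Directly from the definitions,
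\begin{equation}\label{beta}
\beta_N+\E H_N\le Cu^2\,\E X^2\min\Big(\frac{|X|}{d_N},\frac{d_N}{|X|}\Big)\le C\Delta_N+o(1).
\end{equation}

\begin{lemma}\label{as}
(a) Almost surely, $\xi_n\ge-LLLn-C(1+\Delta_n)$ for large $n$.

(b) Let $\mathcal D$ be a set of powers of $2$, let $|t_N-u_N|\le1/2$ and let $\sum_{N\in\mathcal D}Nu_Ne^{-t_N^2/2}=\infty$. Almost surely, $\max_{N/2<n\le N}U_n>t_N-C\Delta_N/u_N$ for infinitely many $N\in\mathcal D$.

(c) Under (\ref{M2}), $\E\xi_n=O(1+\Delta_n)$.
\end{lemma}

\begin{proof}
(a) Apply Proposition \ref{low} with $\mathcal N=\{N\}$ and $t=u-(LLLN+A)/u$. For a large constant $A$ we get $\p(U_N\le\sigma_Nt)\le C(LN)^{-3}$. This is summable along the sequence $N_{i+1}=\lceil N_i(1+1/LN_i)\rceil$. For $N_i\le n\le N_{i+1}$ we have $U_n\ge(1-C/Ln)U_{N_i}$. It remains to use (\ref{sigma}).

(b) Choose powers of two $M_l$ with $u_{M_l}^8\le M_{l+1}/M_l\le2u_{M_l}^8$. Let $\mathcal D_l=\mathcal D\cap(M_l,M_{l+1}]$, and let $\mu_l$ be the corresponding part of the series. Let $A_l$ be the event that the claimed inequality holds for some $N\in\mathcal D_l$. Apply Proposition \ref{low} at the scale $M_l$ to a maximal admissible subset of $\bigcup_{N\in\mathcal D_l}(N/2,N]$, with the threshold $t_N$ on $(N/2,N]$. This subset has at least $cu_{M_l}$ points in each interval, so
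\[
\p(A_l\mid X_k,\,k\le M_{l-1})\ge1-e^{-c\mu_l}-Cl^{-3}.
\]
The event $A_l$ depends only on the $X_k$ with $k\le M_{l+1}$. The right hand sides have a divergent sum over the even or over the odd $l$. The conditional Borel--Cantelli lemma completes the proof.

(c) For $0\le s\le1$, Proposition \ref{up} gives $\p(U_N(\bar X)>u+s)\le Ce^{-us+C\beta_N}+Cu^{-6}$. Also $\E U_N(\bar X)^2\le Cu^2$, by Theorem \ref{EA} and the Efron--Stein inequality. Integrate over $s\le1$ and use the Cauchy--Schwarz inequality on $\{U_N(\bar X)>u+1\}$. This gives $\E U_N(\bar X)\le u+C(1+\beta_N)/u$, and the upper bound follows from (\ref{trunc}) and (\ref{beta}).

Proposition \ref{low} gives $\p(U_N/\sigma_N\le u-s)\le\exp(-ce^{us/2})+Cu^{-6}$ for $0\le s\le1$. Hence $\E(u-U_N/\sigma_N)_+\le C/u$, and the lower bound follows from (\ref{sigma}).
\end{proof}

\begin{theorem}\label{thm_lil}
Let $\E X=0$ and $\E X^2=1$.
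\begin{itemize}
\item[(a)] If (\ref{M1}) and (\ref{M2}) hold, then (\ref{lil}) holds both with $a_n=\E\|T_n\|$ and with $a_n=\kappa\sqrt{2n\log n}$.
\item[(b)] If (\ref{M2}) fails, then for $a_n=\kappa\sqrt{2n\log n}$ the lower limit in (\ref{lil}) is almost surely negative.
\item[(c)] If (\ref{M1}) fails, then for every positive sequence $(a_n)$,
\[
\limsup_{n\to\infty}\frac{Ln}{LLn}\Big|\frac{\|T_n\|}{a_n}-1\Big|=\infty\quad{\rm a.s.}
\]
\end{itemize}
\end{theorem}

\begin{proof}
(a) By Lemma \ref{as}(c) the two normalizations are interchangeable. We have to show that $\xi_n/LLn$ has upper limit $3/2$ and lower limit $0$. Let $N$ run over the powers of $2$.

Put $V_k=\min(1,|X_k|\ind{|X_k|>d_N}/h_N)$. By (\ref{beta}) and (\ref{M2}) we have $N\E V_1\to0$. By (\ref{M1}) and Lemma \ref{fourth}(b) we have $\sum_NN\E V_1^3<\infty$. Lemma \ref{fourth}(a) with $s=0$ shows that $\sum_{k\le2N}V_k\to0$ a.s. Thus $H_N=o(LLN)$ a.s., and (\ref{trunc}) gives $U_n\le U_n(\bar X)+o(LLN/u)$ for $N\le n\le2N$.

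Take $N'=2N$ and $t=u+(3/2+\varepsilon)LLN/u$ in Proposition \ref{up}. For $0<\varepsilon<1$ the bound is $(LN)^{-1-\varepsilon+o(1)}$, which is summable. So the upper limit is at most $3/2$. With $N'=N$ and $t=u+\varepsilon LLN/u$ the bound tends to zero, so the lower limit is at most $0$. The reverse inequalities follow from Lemma \ref{as}(a), and from Lemma \ref{as}(b) with $t_N=u_N+\frac32LLN/u_N$, for which $Nu_Ne^{-t_N^2/2}\asymp1/LN$.

(b) Let $x\to\infty$ along a sequence with $\tau(x)\ge\varepsilon LLx/Lx$. We look for a nearby range on which $\tau$ is almost constant. Put $A=(Lx)^2$ and $y_i=xA^{-2i}$ for $0\le i\le\lceil\sqrt{Lx}\rceil$. All $\tau(y_i)$ lie in $[1/Lx,1]$, so $\tau(y_{i+1})\le(1+o(1))\tau(y_i)$ for some $i$. Choose $N$ with $d_N\sim y_i/A$. Then $LN\sim2Lx$, and $D=u^2\tau(d_N)$ satisfies $\varepsilon LLN\le D\le u^2$. By (\ref{beta}),
\[
\beta_N+\E H_N\le Cu^2\big(A^{-1}+\tau(y_{i+1})-\tau(y_i)\big)=o(D).
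\]
By Proposition \ref{up}, $U_N(\bar X)\le u+D/(8u)$ with probability tending to one. Since $\sqrt{1-\tau(d_N)}\le1-D/(2u^2)$, inequality (\ref{trunc}) gives $\p(\xi_N\le-D/4)\to1$. Hence $\liminf\xi_n/LLn\le-\varepsilon/4$ a.s.

(c) Suppose that the upper limit is finite with positive probability. Then $a_n\le C\sqrt{nLn}$ by Theorem \ref{EA}. By the zero-one law there is a constant $K$ such that, almost surely,
\begin{equation}\label{band}
\big|\|T_n\|-a_n\big|\le Kh_n\quad\text{for large }n.
\end{equation}
We will show that a single large entry violates (\ref{band}) with probability bounded from below. Write $\nu=(1+u^{-2})N$ and $N^+=\lceil\nu\rceil$. The map $N\mapsto N^+$ needs at least $cu^2$ steps to cross a dyadic block. Hence for each large $j$ there is $N\in[2^j,2^{j+1}]$ with $a_{N^+}-a_N\le C\sqrt N/u\le h_N$. Fix such an $N$.

We first check that, with probability at least $0.8$,
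\begin{equation}\label{excl}
|Z_X(\nu,\theta,f)|\le u/2\quad\text{if }f\in\mathcal F\text{ and either }\theta\in\Theta\text{ or }|v(\nu,\theta,f)|\le1/10,
\end{equation}
where $\Theta$ is as in the proof of Proposition \ref{up}. Write $X=Y+Y'$, where $Y$ is a centered truncation of $X$ at a large fixed level. By Theorem \ref{EA} and Lemma \ref{loc}(a), $\sup|Z_{Y'}|\le u/4$ with probability at least $0.9$. By Lemma \ref{loc}(c), the supremum of $|Z_Y|$ over $f\in\mathcal F$ and over $\theta$ in $\Theta$, or in an interval of length $1/N$, has mean $O(\sqrt u)$. This handles $\Theta$. On each of the $N$ intervals, the supremum restricted to $|v|\le1/10$ exceeds $u/4$ with probability at most $N^{-2}$, by Theorem \ref{KR}. This proves (\ref{excl}).

By Lemma \ref{as}(a), $U_N\ge0.9u$ with probability tending to one. We now use Lemma \ref{loc}(b), (\ref{band}) and (\ref{excl}). With probability at least $2/3$ there is a vector $v=\pm v(\nu,\theta,f)$ with $f\in\mathcal F$, $\theta\notin\Theta$, $|v|>1/10$ and
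\[
\kappa\sqrt\nu\langle v,X\rangle\ge a_{N^+}-(K+2)h_N .
\]
Here $|v_k|\le C/\sqrt N$, so $\sum|v_k|\ge c\sqrt N$, while $\sum v_k=O(\sqrt Nu^{-2})$ by Abel summation. Also, only $o(N)$ of the entries exceed $N^{1/3}$ in absolute value, with probability tending to one. So there is $c_0>0$ such that, with probability at least $1/2$, for each sign $s$ at least $c_0N$ indices $k\in(c_0N,N^+)$ satisfy $sv_k\ge c_0/\sqrt N$ and $|X_k|\le N^{1/3}$.

Replace one such $X_k$ by a number of sign $s$ and modulus above $Ah_N$, where $A$ is a large constant. By Lemma \ref{loc}(a), the new sequence belongs to the event $E_j=\{\|T_{N^+}\|>a_{N^+}+Kh_{N^+}\}$. Let $S_j$ count the $k\in(c_0N,N^+)$ with $|X_k|>Ah_N$. Resampling the $k$-th entry in the $k$-th term of $S_j$, we obtain $\E S_j\mathbf 1_{E_j}\ge c\E S_j$. As $S_j$ is binomial, the Cauchy--Schwarz inequality gives
\[
\p(E_j\cap\{S_j\ge1\})\ge c\min(1,\E S_j)\ge c\,\p(S_j\ge1).
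\]
Since (\ref{M1}) fails, $\sum_j\min(1,\E S_j)=\infty$. This remains true for $j$ in some residue class modulo a large constant, and there the $S_j$ are independent. The Kochen--Stone lemma, applied to $E_j\cap\{S_j\ge1\}$, gives $\p(E_j\text{ i.o.})>0$. This contradicts (\ref{band}).
\end{proof}

\begin{theorem}\label{thm_test}
Let $\E X=0$, $\E X^2=1$ and $\E X^2L|X|<\infty$.
\begin{itemize}
\item[(a)] For a positive nondecreasing sequence $(\phi_n)$, the probability that $\|T_n\|>\kappa\sqrt n\,\phi_n$ infinitely often is $0$ if $\sum_n\phi_ne^{-\phi_n^2/2}<\infty$, and $1$ otherwise.
\item[(b)] The lower limit of $\|T_n\|^2/(2\kappa^2n)-\log n+LLLn$ is almost surely a finite constant. Moreover, (\ref{lower}) holds.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $N$ run over the powers of $2$. The moment assumption gives $\sum_NN\p(|X|>d_N)<\infty$, so almost surely $H_N=0$ for large $N$. By (\ref{trunc}) and (\ref{beta}), we have $\beta_N\to0$ and $U_n\le U_n(\bar X)+o(1/u)$ for $N\le n\le2N$.

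If the series converges, then $\sum_NN\phi_Ne^{-\phi_N^2/2}<\infty$ by condensation, and $\phi_N\ge u_N$ eventually. Apply Proposition \ref{up} with $N'=2N$ and $t=\min(\phi_N,2u)-1/u$, and then the Borel--Cantelli lemma.

If it diverges, put $t_N=\max(\phi_N,u_N)+1/u_N$ and $\mathcal D=\{N\colon t_N\le u_N+1/2\}$. Then $\sum_{\mathcal D}Nu_Ne^{-t_N^2/2}=\infty$. This is clear if $\phi_N\le u_N$ infinitely often. Otherwise it follows by condensation, because the terms with $N\notin\mathcal D$ are $O(e^{-u_N/3})$ and have a finite sum. Now apply Lemma \ref{as}(b) and the monotonicity of $\phi$.

(b) We have $U_n^2/2-\log n=\xi_n+\xi_n^2/(2u_n^2)=\xi_n+o(1)$ a.s., by Theorem \ref{thm_lil}. In view of Lemma \ref{as}(a), (c) and the zero-one law, it suffices to show that almost surely $\xi_n\le-LLLn+C$ infinitely often.

We first select scales at which the frozen entries are harmless. The sum of $J\,\E X^2\ind{J/3\le\log|X|\le J}$ over the powers of two $J$ is finite, while that of $1/\log J$ is not. So for infinitely many $J$,
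\[
\E X^2\ind{J/3\le\log|X|\le J}\le\frac1{J\log J}.
\]
For such $J$ let $N_l=\lfloor e^JJ^{20l}\rfloor$, where $0\le l\le J/(20\log J)$. Then $u_{N_l}^2\asymp J$, and the intervals $(b_{N_l},\sqrt{N_l}]$ are disjoint and lie in $[e^{J/3},e^J]$. Hence for at least $cJ/\log J$ indices $l\ge1$, which we call good, $N=N_l$ satisfies
\begin{equation}\label{good}
\E X^2\ind{b_N<|X|\le\sqrt N}\le Cu^{-4}.
\end{equation}

Fix a good $l$ and use the decomposition (\ref{dec}) with $N=N_l$. Let $X^l$ and $B^l$ be the sequences $X$ and $B$ with the coordinates $k\le N_{l-1}$ replaced by zero. These indices are frozen, so $X^l=Y+B^l$. For $k>N/u^6$, the variable $B_k$ is the centered version of $(X_k-\mu)\ind{|X_k|>b_N}$, where $\mu=\E(X\mid|X|\le b_N)$. Apply Theorem \ref{EA} to the indices $k\le N/u^6$ and to the range in (\ref{good}), and (\ref{trivial}) to the entries above $\sqrt N$. This gives
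\[
\E U_N(B^l)\le Cu^{-2}+Cu^{-1}+C\tau(\sqrt N)\le C/u .
\]
Let $t=u-(LLLN-A)/u$ with a large constant $A$. Given $\mathcal B$, apply Lemma \ref{lind} to $T_N(Y)\oplus(-T_N(Y))$, then Anderson's inequality to raise all variances to one, and then Proposition \ref{up}(b). We get
\[
\p(U_N(Y)\le t+1/u\mid\mathcal B)\ge\tfrac12\exp(-Ce^{-A}LLN)-Cu^{-6}\ge cJ^{-1/2}.
\]
Consequently $\p(U_N(X^l)\le t+C/u)\ge cJ^{-1/2}$.

These events are independent for different good $l$, so one of them occurs with probability tending to one as $J\to\infty$. By Theorem \ref{EA}, $\p(U_N(X-X^l)>1/u)\le CJ^{-9}$ for each $l$. Thus, with probability tending to one, $\xi_{N_l}\le-LLLN_l+C$ for some $l\ge1$. Since $N_l\ge e^J$, the proof is complete.
\end{proof}

\subsection{Final remarks}

Theorem \ref{thm_lln} covers all distributions. Theorem \ref{thm_lil} characterizes (\ref{lil}) with the explicit normalization among all centered distributions of variance one. For $a_n=\E\|T_n\|$ it leaves a gap of one factor $LL|X|$ on the scale of moments: $\E(X^2L|X|/LL|X|)<\infty$ is sufficient, since it implies both (\ref{M1}) and (\ref{M2}), and (\ref{M1}) is necessary.

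\paragraph{Problem}
What is the exact condition for (\ref{lil}) with $a_n=\E\|T_n\|$, and what is the constant in Theorem \ref{thm_test}(b)? We have not determined either.

\end{document}
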